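\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\ann}{Ann}

\begin{document}

\title{Hilbert functions of local Gorenstein algebras of embedding dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be the Hilbert function of a local, not necessarily graded, Artinian Gorenstein $K$-algebra of embedding dimension three. We prove that every fall $\delta=h_{d-1}-h_d>0$ satisfies $\binom{\delta}{2}\le h_d$ and is at most the initial degree of $h$. These two conditions characterize the Gorenstein O-sequences among those which grow like the Hilbert function of a hypersurface and then stop increasing. This extends Macaulay's theorem in two variables and determines all possible non-increasing tails. We also extend Stanley's concavity condition to Iarrobino's symmetric decomposition. Finally we characterize, in every embedding dimension, the Hilbert functions of the local Gorenstein algebras whose associated graded ring has the weak Lefschetz property. In embedding dimension three the answer is an explicit system of inequalities.
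\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, let $R=K[[x_1,\dots,x_r]]$ with maximal ideal $\n$, and let $(A,\m)=R/I$ be an Artinian local ring. We write $G=\bigoplus_i\m^i/\m^{i+1}$ for its associated graded ring, $h_i=\dim_KG_i$ for its Hilbert function, and $s$ for its socle degree, the largest $i$ with $h_i\neq0$. All sequences are extended by zero. The Hilbert functions of such rings are the O-sequences described by Macaulay \cite{mac27}. We call $h$ a \emph{Gorenstein O-sequence} if $A$ can be chosen Gorenstein; $A$ is not required to be graded. We put
\[
(v)_+=\max(v,0),\qquad \Delta h_i=h_i-h_{i-1},\qquad \delta_i=(h_{i-1}-h_i)_+ ,
\]
and call $\delta_i$ the \emph{fall} of $h$ in degree $i$. When $h_1\le3$, the \emph{initial degree} of $h$ is the least $\alpha$ with $h_\alpha<\binom{\alpha+2}{2}$.

An O-sequence with $h_1\le2$ is Gorenstein exactly when all its falls are at most one. This goes back to Macaulay \cite{mac04}; see \cite{bertella} for level algebras. For $h_1=3$ the graded case was solved by Stanley \cite{stanley}, but the local case is a long-standing problem, because $G$ need not be Gorenstein. Its main general tool is Iarrobino's decomposition of $h$ into symmetric sequences \cite{iar94,im}. Masuti and Rossi \cite{mr} settled socle degree $4$, and Jelisiejew, Masuti and Rossi \cite{jmr} settled the sequences which begin with $(1,3,3)$. In the present paper neither the socle degree nor the initial degree is bounded. The table places our results among the earlier ones.

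\medskip
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Gorenstein O-sequences with}&\textbf{Graded}&\textbf{Local}\\ \hline
$h_1=2$&\cite{stanley}&\cite{mac04}\\ \hline
$h_1=3$ and $s=4$&\cite{stanley}&\cite{mr}\\ \hline
$h_1=h_2=3$&\cite{stanley}&\cite{jmr}\\ \hline
$h_1=3$, hypersurface growth up to the peak&\cite{stanley}&Theorem \ref{T2}\\ \hline
the weak Lefschetz property, any $h_1$&\cite{harima}&Theorems \ref{T3} and \ref{thm:wlp}\\ \hline
$h_1=3$ in general&\cite{stanley}&Open; see Theorems \ref{T1} and \ref{T3}\\ \hline
\end{tabular}
\end{center}
\medskip

Our first result is the analogue in three variables of Macaulay's condition on the falls.

\begin{mainthm}\label{T1}
Let $h$ be a Gorenstein O-sequence with $h_1\le 3$ and initial degree $\alpha$. Then
\begin{equation}\label{eq:main}
\delta_d\le\alpha\qquad\text{and}\qquad\binom{\delta_d}{2}\le h_d\qquad\text{for all } d\ge1 .
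\end{equation}
\end{mainthm}

The upper bounds for $h_{d-1}$ in \cite{iar84} and \cite[Theorem 2]{mr} depend on the distance from $d$ to the socle degree. The second inequality in \eqref{eq:main} depends on neither $d$ nor $s$. For instance, $14$ is never followed by $9$ in a Gorenstein O-sequence with $h_1=3$.

In two variables, every O-sequence grows maximally for a while and is non-increasing afterwards. For sequences of this shape in three variables, and somewhat more generally, there is no condition other than \eqref{eq:main}.

\begin{mainthm}\label{T2}
Let $h$ be an O-sequence with $h_1\le3$ and initial degree $\alpha$. Suppose that, for some $t\ge\alpha$,
\[
h_i=\binom{i+2}{2}-\binom{i-\alpha+2}{2}\ \text{ for } 0\le i<t,\qquad\text{and}\qquad h_t\ge h_{t+1}\ge\cdots .
\]
Then $h$ is a Gorenstein O-sequence if and only if it satisfies \eqref{eq:main}.
\end{mainthm}

Here $\binom n2=0$ for $n<2$. The case $\alpha=1$ is Macaulay's theorem, and for $s=4$ Theorems \ref{T1} and \ref{T2} give \cite[Theorem 1(a)]{mr}. They also determine all non-increasing tails of Gorenstein O-sequences with $h_1=3$ (Corollary \ref{cor:tails}).

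When the growth is slower, the falls are also constrained collectively. For finite sequences $c$ and $\delta$ of non-negative integers, and for $q\ge0$, put
\[
\sigma_q(c)=\sum_j(c_j-q)_+,\qquad
F_q(\delta)=\max_{d\ge1}\Bigl\{\sum_{e<d}(\delta_e-q)_++\binom{(\delta_d-q)_++1}{2}\Bigr\}.
\]
Let $\bar c_j=(h_j)_{\langle j\rangle}$ be Green's bound, recalled in Section \ref{sec:prel}. The ring $G$ has the \emph{weak Lefschetz property} (WLP) if, for some linear form $y$, all the maps $y\colon G_{i-1}\to G_i$ have maximal rank.

\begin{mainthm}\label{T3}
Let $h$ be an O-sequence with $h_1\le3$ and falls $\delta$.
\begin{enumerate}
\item If $h$ is a Gorenstein O-sequence, then $F_q(\delta)\le\sigma_q(\bar c)$ for all $q\ge0$.
\item The sequence $h$ is the Hilbert function of a local Gorenstein algebra whose associated graded ring has the WLP if and only if $c=(\Delta h)_+$ is an O-sequence and $F_q(\delta)\le\sigma_q(c)$ for all $q\ge0$.
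\end{enumerate}
\end{mainthm}

Thus one system of inequalities is necessary with $\bar c$ and sufficient with $c$. Part (b) comes from a characterization valid in every embedding dimension (Theorem \ref{thm:wlp}), which is the local counterpart of Harima's theorem \cite{harima}. We do not classify all Gorenstein O-sequences with $h_1=3$. In contrast with the graded case, some of them force the WLP to fail, even though $(\Delta h)_+$ is an O-sequence (Example \ref{ex:nowlp}).

Our last result concerns Iarrobino's decomposition $h=\sum_aH(a)$, in which $H(a)$ is the Hilbert function of a self-dual subquotient $Q(a)$ of $G$. Iarrobino and Macias Marques \cite[Section 1]{im} ask what restricts this decomposition, besides symmetry, Macaulay's conditions on the partial sums, and the condition that $H(0)$ be a graded Gorenstein sequence. We say that $A$ is \emph{Q-Lefschetz} if there is a linear form $y$ such that $y\colon Q(a)_{i-1}\to Q(a)_i$ is injective whenever $2i\le s-a+1$.

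\begin{mainthm}\label{T4}
Let $H(0),\dots,H(s)$ be sequences of non-negative integers with $H(0)_0=1$ and $H(a)_i=H(a)_{s-a-i}$. Put $h^{(N)}=\sum_{a\le s-N}H(a)$.
\begin{enumerate}
\item If they form the decomposition of a Gorenstein algebra with $h_1\le3$ and initial degree $\alpha$, then
\[
\Delta h^{(i+j)}_i+\Delta h^{(i+j)}_j\ge0\qquad\text{for all } i,j\ge\alpha-1 .
\]
\item Put $c(a)_i=\Delta H(a)_i$ for $2i\le s-a$, and $c(a)_i=0$ otherwise. The $H(a)$ form the decomposition of a Q-Lefschetz Gorenstein algebra, of any embedding dimension, if and only if for every $a$ the sequence $c(a)$ is non-negative and $c(0)+\dots+c(a)$ is an O-sequence.
\end{enumerate}
\end{mainthm}

If $h=H(0)$, the inequalities in (a) with $i+j=s$ say that $\Delta h_i\ge\Delta h_{i+1}$ for $\alpha-1\le i\le s-\alpha+1$. This is Stanley's condition. Part (a) also gives a decomposition whose truncation is not the decomposition of any Gorenstein algebra, a possibility left open in \cite{im} (Example \ref{ex:ubiq}).

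The main tool is the rank $\rho(i,j)$ of the Gorenstein pairing on $\m^i\times\m^j$. Its symmetry is the source of Iarrobino's decomposition. The new point is that in three variables $\rho$ is concave along the lines $i+j=N$, away from their ends. We obtain this from a Koszul complex on two linear forms, a familiar device for graded algebras. Section \ref{sec:prel} collects the background. Theorems \ref{T1} and \ref{T4}(a) are proved in Section \ref{sec:bounds}, Theorem \ref{T4}(b) in Section \ref{sec:lef}, and Theorems \ref{T2} and \ref{T3} in Section \ref{sec:char}.

\section{Preliminaries}\label{sec:prel}

\subsection{Macaulay's inverse system}
The ring $R$ acts on $P=K[X_1,\dots,X_r]$ by differentiation, written $\circ$. For $0\ne f\in P$ the ring $A_f=R/\ann_R(f)$ is Gorenstein of socle degree $\deg f$, and every Artinian Gorenstein quotient of $R$ has this form. The number $h_i(A_f)$ is the dimension of the space of leading forms of degree $i$ of the elements of $R\circ f$. See \cite[Section 1]{iar94}.

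Let $A=A_f=R/I$ and $\varphi(g)=(g\circ f)(0)$. The bilinear form $\varphi(gg')$ is nondegenerate on $A$, and the orthogonal of an ideal $J$ is $(0:J)$. We write $\ell$ for length, and we set $\n^i=R$ and $\m^i=A$ for $i\le0$. The ideals $\fa_j=\ann_R(\m^j)$ satisfy
\begin{equation}\label{eq:ann}
\n\fa_{j+1}\subseteq\fa_j\subseteq\fa_{j+1},\qquad \ell(R/\fa_j)=\ell(\m^j),\qquad \fa_j=I\ \text{ for } j\le0 .
\end{equation}
For integers $i,j$ define
\[
M(i,j)=\frac{\n^i+\fa_j}{\fa_j}\cong\frac{\m^i}{\m^i\cap(0:\m^j)},\qquad \rho(i,j)=\dim_KM(i,j).
\]
The form induces a perfect pairing between $M(i,j)$ and $M(j,i)$. Hence $\rho(i,j)=\rho(j,i)$, and this number is the rank of the form on $\m^i\times\m^j$. Multiplication by a linear form gives a map $M(i,j)\to M(i+1,j-1)$. Its transpose is multiplication by the same form from $M(j-1,i+1)$ to $M(j,i)$.

\subsection{Q-decomposition}
Let $C(a)$ be the ideal of $G$ whose part of degree $i$ is the image of $\m^i\cap(0:\m^{s+1-a-i})$. Let $Q(a)=C(a)/C(a+1)$, with Hilbert function $H(a)$. By \cite[Theorem 1.5]{iar94}, there are perfect pairings $Q(a)_i\times Q(a)_{s-a-i}\to K$ compatible with multiplication by $G$. Moreover $Q(0)=R/\ann_R(f[s])$, where $f[s]$ is the leading form of $f$.

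The sequence $h^{(N)}=\sum_{a\le s-N}H(a)$ is the Hilbert function of $G/C(s-N+1)$. The definitions therefore give
\begin{equation}\label{eq:rho}
\rho(i,j)-\rho(i+1,j)=h_i^{(i+j)} .
\end{equation}

\subsection{Order ideals}
We order $\NN^{r-1}$ componentwise and write $|\mu|=\sum_l\mu_l$. An \emph{order ideal} is a finite subset $\Lambda\subset\NN^{r-1}$ which is closed downwards. We write $c(\Lambda)_j$ for the number of its elements of degree $j$. By Macaulay's theorem \cite{mac27}, the sequences $c(\Lambda)$ with $\Lambda\ne\emptyset$ are the O-sequences with $c_1\le r-1$. If $c\le c'$ termwise, the lexicographic order ideals realizing $c$ and $c'$ are nested.

A \emph{labelling} of $\Lambda$ is a function $e\colon\Lambda\to\NN$ such that $e(\mu)\ge|\mu|$, and $e(\mu)>e(\nu)$ whenever $\mu<\nu$. We attach to it the sequence
\[
h(\Lambda,e)_i=\#\{\mu\in\Lambda:\ |\mu|\le i\le e(\mu)\}.
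\]

Finally, let $h_j=\sum_l\binom{k_l}{l}$ be the $j$-th binomial expansion of $h_j$. Put $\bar c_j=(h_j)_{\langle j\rangle}=\sum_l\binom{k_l-1}{l}$ for $j\geq1$, and $\bar c_0=1$. Green's theorem \cite{green} states that $\dim_K(G/yG)_j\le\bar c_j$ for a general linear form $y$.

\section{Restrictions in embedding dimension three}\label{sec:bounds}

In this section $r=3$ and $A=R/I$ is Gorenstein, so that the initial degree $\alpha$ is the order of $I$. Let $\alpha_j$ be the order of $\fa_j$, with $\alpha_j=0$ if $\fa_j=R$. By \eqref{eq:ann},
\begin{equation}\label{eq:alpha}
\alpha_{j+1}\le\alpha_j\le\alpha_{j+1}+1,\qquad \alpha_j=\alpha\ \text{ for } j\le0 .
\end{equation}
There are only finitely many ideals $\fa_j$. In general coordinates $x,y,z$, each of them contains an element $\theta_j$ of order $\alpha_j$ such that $\theta_j(0,0,z)$ also has order $\alpha_j$.

\begin{proposition}\label{prop:concave}
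For all $i,j\ge-1$,
\[
\rho(i-1,j+1)-2\rho(i,j)+\rho(i+1,j-1)\le(\alpha_{j-1}-i-1)_++(\alpha_{i-1}-j-1)_+ .
\]
\end{proposition}

\begin{proof}
The left side is the Euler characteristic of the complex
\[
0\longrightarrow M(i-1,j+1)\xrightarrow{\ (y,\,-x)\ }M(i,j)^2\xrightarrow{\ (x,\,y)\ }M(i+1,j-1)\longrightarrow0 .
\]
It is therefore at most the dimension of the kernel of the first map plus the dimension $\kappa(i,j)$ of the cokernel of the second. Up to a sign and the order of the summands, the first map is the transpose of $(x,y)\colon M(j,i)^2\to M(j+1,i-1)$. So its kernel has dimension $\kappa(j,i)$, and it suffices to show that $\kappa(i,j)\le(\alpha_{j-1}-i-1)_+$.

The cokernel is
\[
\n^{i+1}/\bigl((x,y)\n^i+\n^{i+1}\cap\fa_{j-1}\bigr).
\]
Setting $x=y=0$ identifies $\n^{i+1}/(x,y)\n^i$ with $z^{i+1}K[[z]]$. The element $z^{(i+1-\alpha_{j-1})_+}\theta_{j-1}$ lies in $\n^{i+1}\cap\fa_{j-1}$, and its image has order $\max(i+1,\alpha_{j-1})$. This gives the bound.
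\end{proof}

The same computation for $\fa_0=I$ shows that
\begin{equation}\label{eq:xy}
\m^{d+1}=(x,y)\m^d\qquad\text{for } d\ge\alpha-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
Put $N=i+j$. By \eqref{eq:rho} and the symmetry of $\rho$,
\[
\rho(i-1,j+1)-\rho(i,j)=h^{(N)}_{i-1}-h^{(N)}_j,\qquad
\rho(i+1,j-1)-\rho(i,j)=h^{(N)}_{j-1}-h^{(N)}_i .
\]
So the left side in Proposition \ref{prop:concave} equals $-\Delta h^{(N)}_i-\Delta h^{(N)}_j$. For $i,j\ge\alpha-1$ the right side vanishes, by \eqref{eq:alpha}.
\end{proof}

The next result says that a power of $\m$ with few generators is annihilated by an element of small order.

\begin{proposition}\label{prop:ann}
If $d\ge\alpha$, then $h_d\ge\binom{\alpha_d+1}{2}$.
\end{proposition}

\begin{proof}
Put $k=\alpha_d$. Then $k\le d$, and we may assume $k\ge1$. Consider $\Phi(i)=\rho(i,d+k-i)$. If $k\le i\le d$ and $j=d+k-i$, then \eqref{eq:alpha} gives
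\[
\alpha_{j-1}\le k+(d-j+1)=i+1,\qquad \alpha_{i-1}\le k+(d-i+1)=j+1 .
\]
By Proposition \ref{prop:concave}, $\Phi(i+1)-\Phi(i)\le\Phi(i)-\Phi(i-1)$ for all these $i$. Since $\Phi(i)=\Phi(d+k-i)$, we obtain
\[
\Phi(k)-\Phi(k-1)\ge\Phi(d+1)-\Phi(d)=\Phi(k-1)-\Phi(k).
\]
Thus $\rho(k,d)\ge\rho(k-1,d+1)$. Now $\fa_d\subseteq\n^k$ and $\ell(R/\n^k)=\binom{k+2}{3}$, so \eqref{eq:ann} gives
\[
\rho(k,d)=\ell(\m^d)-\binom{k+2}{3},\qquad \rho(k-1,d+1)\ge\ell(\m^{d+1})-\binom{k+1}{3}.
\]
Hence $h_d=\ell(\m^d)-\ell(\m^{d+1})\ge\binom{k+2}{3}-\binom{k+1}{3}=\binom{k+1}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $\delta_d>0$, which forces $d\ge\alpha$. Apply Proposition \ref{prop:concave} with $(i,j)=(d,-1)$. The left side is $\ell(\m^{d-1})-2\ell(\m^d)+\ell(\m^{d+1})=\delta_d$, and the right side is $\alpha_{d-1}$. By \eqref{eq:alpha},
\[
\delta_d\le\alpha_{d-1}\le\min(\alpha,\alpha_d+1).
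\]
Proposition \ref{prop:ann} now gives $\binom{\delta_d}{2}\le\binom{\alpha_d+1}{2}\le h_d$.
\end{proof}

In \cite[Section 1]{im} a decomposition is called non-ubiquitous at $a$ if its truncation $(H(0),\dots,H(a))$ is not the full decomposition of any Gorenstein algebra. It is left open there whether this can happen for some $a\ge1$.

\begin{example}\label{ex:ubiq}
Let $f=X^3Y^6+X^8+Y^7Z$. Then $s=9$ and $J=\ann_R(f[9])=(z,x^4,y^7)$, so
\[
H(0)=(1,2,3,4,4,4,4,3,2,1).
\]
Let $i+j=8$. Then $\rho(i,j)$ is the rank of a $2\times2$ block matrix, with rows in degrees $i,i+1$, columns in degrees $j,j+1$, and lower right block zero. So $\rho(i,j)=H(0)_i+H(0)_{i+1}+b_i$, where $b_i$ is the rank of the form $(g,g')\mapsto gg'\circ(X^8+Y^7Z)$ on $J_i\times J_j$. By \eqref{eq:rho}, $b_i=H(1)_i$. The only pairs of monomials of $J$ which pair nontrivially are $\{x^4,x^4\}$ and $\{z,y^7\}$. Hence
\[
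H(1)=(0,1,0,0,1,0,0,1,0).
\]
An algebra with full decomposition $(H(0),H(1))$ would have $\alpha=2$ and
\[
h^{(7)}=h=(1,3,3,4,5,4,4,4,2,1).
\]
Then $\Delta h^{(7)}_2+\Delta h^{(7)}_5=-1$, against Theorem \ref{T4}(a). So the decomposition of $A_f$ is non-ubiquitous at $a=1$. This particular $h$ is also excluded by the main theorem of \cite{jmr}.
\end{example}

\section{Gorenstein algebras with a Lefschetz element}\label{sec:lef}

In this section $r$ is arbitrary. We write $R=K[[x_1,\dots,x_{r-1},y]]$ and $P=K[X_1,\dots,X_{r-1},Y]$.

We first construct a Gorenstein algebra from any labelling. Sums of powers of suitably general linear forms were used for this purpose in \cite[Theorem 5.8]{iar94}, and power sums of a single degree in \cite{altafi}. We use different exponents at the points of the grid which lifts a monomial ideal, as in \cite{ggr}.

\begin{theorem}\label{thm:constr}
Let $e$ be a labelling of a nonempty order ideal $\Lambda$, and put $N_\mu=e(\mu)+|\mu|$. For general $\gamma_\pi\in K$, let
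\[
f=\sum_{\pi\in\Lambda}\frac{\gamma_\pi}{N_\pi!}\,(\pi_1X_1+\dots+\pi_{r-1}X_{r-1}+Y)^{N_\pi}.
\]
\begin{enumerate}
\item The algebra $A_f$ has Hilbert function $h(\Lambda,e)$. More precisely,
\[
h_i^{(N)}=\#\{\mu\in\Lambda:\ N_\mu\ge N,\ |\mu|\le i\le e(\mu)\}.
\]
\item The algebra $A_f$ is Q-Lefschetz.
\item If $\min_\mu e(\mu)\ge\max_\mu|\mu|$, then $G$ has the WLP.
\end{enumerate}
\end{theorem}

\begin{proof}
By the definition of a labelling, $N_\mu\ge2|\mu|$, and $N_\mu\ge N_\pi$ whenever $\mu\le\pi$. For $g\in R$ put $g_\pi=g(\pi_1y,\dots,\pi_{r-1}y,y)\in K[[y]]$. Then $\varphi(gg')$ is the residue, that is the coefficient of $y^{-1}$, of the $K[[y]]$-bilinear form
\[
B(g,g')=\sum_{\pi\in\Lambda}\gamma_\pi\,y^{-N_\pi-1}g_\pi g'_\pi .
\]
For $\mu\in\NN^{r-1}$ let
\[
D_\mu=\prod_{l=1}^{r-1}\ \prod_{k=0}^{\mu_l-1}(x_l-ky).
\]
The forms $y^kD_\mu$ are a basis of the polynomial ring. We have $(D_\mu)_\pi=E_{\mu\pi}y^{|\mu|}$, where the scalar $E_{\mu\pi}$ is nonzero exactly when $\mu\le\pi$. In particular $D_\mu\in\ann_R(f)$ for $\mu\notin\Lambda$. So $\m^i$ is the image of the free $K[[y]]$-module $V_i$ with basis $y^{(i-|\mu|)_+}D_\mu$, $\mu\in\Lambda$.

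(a) We claim that, for $i,j\ge0$,
\begin{equation}\label{eq:formula}
\rho(i,j)=\sum_{\mu\in\Lambda}w_\mu,\qquad\text{where}\quad w_\mu=\bigl(N_\mu+1-\max(i,|\mu|)-\max(j,|\mu|)\bigr)_+ .
\end{equation}
By symmetry we may assume $i\ge j$. The matrix of $B$ on $V_i\times V_j$ has entries
\[
b_{\mu\nu}=\sum_{\pi\in\Lambda}\gamma_\pi E_{\mu\pi}E_{\nu\pi}\,y^{\max(i,|\mu|)+\max(j,|\nu|)-N_\pi-1}.
\]
After changes of basis over $K[[y]]$ it becomes diagonal, say with nonzero entries $y^{-n_k}$. The rank of its residue is then $\sum_k(n_k)_+$. Hence $\rho(i,j)$ is the largest order of pole of a minor of $(b_{\mu\nu})$, where the empty minor has order zero.

For the upper bound, consider the non-decreasing functions
\[
u(N)=\max\Bigl(i,\frac{N+1}2\Bigr),\qquad v(N)=\min\Bigl(N+1-i,\frac{N+1}2\Bigr),
\]
whose sum is $N+1$. Define non-negative numbers
\[
p_\mu=u(N_\mu)-\max(i,|\mu|),\qquad p'_\mu=\bigl(v(N_\mu)-\max(j,|\mu|)\bigr)_+ .
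\]
If $E_{\mu\pi}E_{\nu\pi}\ne0$, then $N_\pi+1=u(N_\pi)+v(N_\pi)\le u(N_\mu)+v(N_\nu)$. So $b_{\mu\nu}$ has a pole of order at most $p_\mu+p'_\nu$. Moreover $p_\mu+p'_\mu=w_\mu$. Indeed, if $i\le(N_\mu+1)/2$, the expression whose positive part defines $p'_\mu$ is non-negative; otherwise $p_\mu=0$ and $p'_\mu=w_\mu$. Thus every minor has a pole of order at most $\sum w_\mu$.

For the lower bound, take the principal minor on $\Pi=\{\mu: w_\mu>0\}$ and regard it as a polynomial in the $\gamma_\pi$. By the Cauchy--Binet formula, the coefficient of $\prod_{\pi\in\Pi}\gamma_\pi$ is
\[
\det\bigl((E_{\mu\pi})_{\mu,\pi\in\Pi}\bigr)^2\;y^{-\sum w_\mu}.
\]
This is nonzero, because $E$ is triangular with nonzero diagonal. So for general $\gamma$ the minor has a pole of order $\sum w_\mu$. Only finitely many pairs $(i,j)$ matter, and \eqref{eq:formula} follows.

By \eqref{eq:rho} and \eqref{eq:formula}, $h_i^{(i+j)}$ counts the $\mu$ with $|\mu|\le i$ and $N_\mu\ge i+\max(j,|\mu|)$. This is (a) for $N\ge i$. For $N\le i$ neither side of the formula in (a) depends on $N$.

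(b) Put $N=s-a$ and $\Lambda_N=\{\pi: N_\pi\ge N\}$, which is an order ideal. Let $T$ be the homogeneous coordinate ring of the points $(\pi:1)$ with $\pi\in\Lambda_N$. By the triangularity of $E$, it is a free $K[y]$-module with basis $D_\mu$, $\mu\in\Lambda_N$.

A form $g$ of degree $i$ which vanishes at these points satisfies $\varphi(g\n^{N-i})=0$, so its class lies in $C(a+1)_i$. Hence $G/C(a+1)$ is a quotient of $T$. For $\mu\in\Lambda_N$ we have $e(\mu)\ge\lceil N/2\rceil$. So by (a) the two rings have the same dimension in every degree $i$ with $2i\le N+1$. In this range $y$ is therefore injective on $G/C(a+1)$, and hence on its submodule $Q(a)$.

(c) Let $t=\max|\mu|$. The ring $G/yG$ is spanned by the monomials $x^\mu$ with $\mu\in\Lambda$. For $i\le t$ this gives $\dim_K(G/yG)_i\le c(\Lambda)_i=\Delta h_i$, so $y\colon G_{i-1}\to G_i$ is injective. For $i>t$ it is surjective.
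\end{proof}

Conversely, every Gorenstein algebra gives a chain of order ideals. The length computation below is the one underlying the theory of $\m$-full ideals \cite{watanabe}.

\begin{lemma}\label{lem:chain}
Let $A=R/I$ be Gorenstein. There are order ideals $\Lambda_0\supseteq\Lambda_1\supseteq\cdots$ in $\NN^{r-1}$ such that:
\begin{enumerate}
\item $c(\Lambda_0)$ is the Hilbert function of $A/yA$;
\item $\Lambda_{d-1}\setminus\Lambda_d$ consists of maximal elements of $\Lambda_{d-1}$;
\item $\#\Lambda_d=h_d+\ell(\m^{d+1}/y\m^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fb_d$ be the image of $\fa_d$ in $S=R/(y)$. Fix a monomial order which refines the degree, and take the smallest monomial of a power series as its initial monomial. Let $\Lambda_d$ be the set of exponents of the monomials outside the initial ideal of $\fb_d$. Then (a) holds because $S/\fb_0=A/yA$, and (b) holds because $\n\fb_d\subseteq\fb_{d-1}$.

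The module $S/\fb_d=A/((0:\m^d)+yA)$ is dual to $\m^d\cap(0:y)$. This is the kernel of $y$ on $\m^d$, so it has the same length as the cokernel $\m^d/y\m^d$. This proves (c).
\end{proof}

\begin{theorem}\label{thm:wlp}
A sequence $h$ is the Hilbert function of a Gorenstein quotient of $R$ whose associated graded ring has the WLP if and only if $h=h(\Lambda,e)$ for a labelling $e$ of a nonempty order ideal $\Lambda\subset\NN^{r-1}$ with $\min e(\mu)\ge\max|\mu|$. In that case $c(\Lambda)=(\Delta h)_+$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:constr}, and the last assertion is immediate from the definition of $h(\Lambda,e)$.

For necessity, choose coordinates so that $y$ is a Lefschetz element, and let $t$ be the last degree with $\Delta h_t>0$. Once $y\colon G_{i-1}\to G_i$ is surjective, it stays so in higher degrees. Hence this map is injective for $i\le t$ and surjective for $i>t$. So $G/yG$ has Hilbert function $(\Delta h)_+$ and length $h_t$. By Nakayama's lemma, $y\m^d=\m^{d+1}$ for $d\ge t$.

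Take the chain of Lemma \ref{lem:chain}. It has $\#\Lambda_d=h_d$ for $d\ge t$. The associated graded ring of $A/yA$ is a quotient of $G/yG$, so $\#\Lambda_0\le h_t=\#\Lambda_t$. It follows that $\Lambda_0=\Lambda_t$ and $c(\Lambda_0)=(\Delta h)_+$. For $\mu\in\Lambda_0$ put $e(\mu)=\max\{d:\mu\in\Lambda_d\}$, so that $e(\mu)\ge t$. By Lemma \ref{lem:chain}(b) this is a labelling, and $h(\Lambda_0,e)=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Let $A$ be Q-Lefschetz with respect to $y$. By duality, $y\colon Q(a)_{i-1}\to Q(a)_i$ is surjective for $2i\ge s-a+1$. So $Q(a)/yQ(a)$ has Hilbert function $c(a)$, which is therefore non-negative. Apply the snake lemma to multiplication by $y$, from degree $i-1$ to degree $i$, on
\[
0\longrightarrow Q(a)\longrightarrow G/C(a+1)\longrightarrow G/C(a)\longrightarrow0 .
\]
If $2i>s-a$, the target of the connecting map is zero. If $2i\le s-a$, its source is zero, because $y$ is injective on $Q(b)_{i-1}$ for all $b<a$. By induction, $c(0)+\dots+c(a)$ is the Hilbert function of the algebra $G/(C(a+1)+yG)$.

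Conversely, choose order ideals $\Lambda^0\subseteq\dots\subseteq\Lambda^s$ with $c(\Lambda^a)=c(0)+\dots+c(a)$. If $a$ is the first index with $\mu\in\Lambda^a$, put $e(\mu)=s-a-|\mu|$. Since $c(a)$ vanishes in degrees above $(s-a)/2$, this is a labelling of $\Lambda^s$, with $N_\mu=s-a$. The algebra of Theorem \ref{thm:constr} is Q-Lefschetz of socle degree $s$, and
\[
\dim_KQ(a)_i=\sum_{j\le\min(i,\,s-a-i)}c(a)_j=H(a)_i .\qedhere
\]
\end{proof}

\section{Characterization of Gorenstein O-sequences}\label{sec:char}

We return to $r=3$, where order ideals are Young diagrams. A \emph{chain of type} $\delta=(\delta_1,\delta_2,\dots)$ is a sequence of order ideals $\Lambda_0\supseteq\Lambda_1\supseteq\cdots$ in $\NN^2$, eventually empty, in which $\Lambda_{d-1}\setminus\Lambda_d$ consists of $\delta_d$ maximal elements of $\Lambda_{d-1}$. We now determine the possible types.

An O-sequence $c$ with $c_1\le2$ begins with $1,2,3,\dots$ and is non-increasing afterwards. So the positive numbers $\lambda_i=\#\{j: c_j\ge i\}$ are strictly decreasing, and the Young diagram with rows $\lambda_1,\lambda_2,\dots$ realizes $c$. Every partition into distinct parts arises in this way. We have $\sigma_q(c)=\sum_{i>q}\lambda_i$, and we also write $\sigma_q(\lambda)$ for this number.

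\begin{lemma}\label{lem:convex}
Let $0\le p<p'$. Suppose that the differences $\lambda_q-\lambda_{q+1}$ with $p<q<p'$ all equal $1$, except possibly one which equals $2$. If $F_q(\delta)\le\sigma_q(\lambda)$ holds for $q=p$ and $q=p'$, then it holds for all $q$ in between.
\end{lemma}

\begin{proof}
Write $F_q$ and $\sigma_q$ for short. Suppose $q\geq1$ and $F_q>0$. The maximum defining $F_q$ is attained at some $d$ with $\delta_d>q$, since otherwise we may replace $d$ by the last earlier index with this property. For this $d$, the expression in braces has second difference at least $1$ at $q$. Hence
\[
F_{q-1}-2F_q+F_{q+1}\ge1,\qquad\text{whereas}\qquad \sigma_{q-1}-2\sigma_q+\sigma_{q+1}=\lambda_q-\lambda_{q+1}.
\]

Suppose that $g_q=\sigma_q-F_q$ is negative somewhere between $p$ and $p'$, and let $[q_1,q_2]$ be a maximal interval where this happens. There $F_q>0$, so the second differences of $g$ on $[q_1,q_2]$ add up to at most $1$. But their sum is $(g_{q_1-1}-g_{q_1})+(g_{q_2+1}-g_{q_2})\ge2$, a contradiction.
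\end{proof}

\begin{proposition}\label{prop:type}
Let $c$ be an O-sequence with $c_1\le2$. A chain of type $\delta$ with $c(\Lambda_0)=c$ exists if and only if $\sum\delta_d=\sum c_j$ and $F_q(\delta)\le\sigma_q(c)$ for all $q\ge0$.
\end{proposition}

\begin{proof}
\emph{Necessity.} Let $\Lambda'$ be obtained from an order ideal $\Lambda$ by removing $k$ maximal elements, and write $b=c(\Lambda)$ and $b'=c(\Lambda')$. It suffices to prove that
\[
\sigma_q(b)\ge\binom{(k-q)_++1}{2}\qquad\text{and}\qquad \sigma_q(b)-\sigma_q(b')\ge(k-q)_+ ,
\]
because we can apply the first inequality at step $d$ and the second at all earlier steps.

List the $k$ removed elements by increasing first coordinate. The $l$-th is at least $(l-1,k-l)$. So $b_j=j+1$ for $j<k$, and the first inequality follows.

For the second, let $j_0$ be the first degree with $b'_{j_0}\le j_0$. Below $j_0$ the sequences $b$ and $b'$ agree. For $j\ge j_0$ there are $j+1-b'_j>0$ points of degree $j$ outside $\Lambda'$. They have at least $j+2-b'_j$ successors of degree $j+1$, none of which lies in $\Lambda$. Hence $b_{j+1}\le b'_j$, and
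\begin{align*}
k-\bigl(\sigma_q(b)-\sigma_q(b')\bigr)&=\sum_{j\ge j_0}\bigl(\min(b_j,q)-\min(b'_j,q)\bigr)\\
&\le\sum_{j\ge j_0}\bigl(\min(b_j,q)-\min(b_{j+1},q)\bigr)\le q .
\end{align*}
Since also $\sigma_q(b)\ge\sigma_q(b')$, the second inequality follows.

\emph{Sufficiency.} We adapt the greedy proof of the Gale--Ryser theorem \cite{ryser}. We show, by induction on the length of $\delta$, that the chain can start from the diagram with rows $\lambda$. If $\delta=0$, then $\lambda$ is empty. Otherwise put $k=\delta_1$ and $\delta'=(\delta_2,\delta_3,\dots)$. If $k=0$ we pass to $\delta'$, so assume $k>0$.

The inequality for $q=k-1$ shows that $\lambda_k>0$. Let $\lambda_{p+1},\dots,\lambda_{p'}$ be the maximal run of consecutive positive integers among the parts which contains $\lambda_k$, so that $p<k\le p'$. Remove the last cell from each of the first $p$ rows, and from each of the last $k-p$ rows of the run. These $k$ cells are maximal, because the parts of $\lambda$ are distinct. By the maximality of the run, the resulting partition $\lambda'$ again has distinct positive parts. For $q\le p$ and for $q\ge p'$ we have
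\[
\sigma_q(\lambda')=\sigma_q(\lambda)-(k-q)_+\ge F_q(\delta)-(k-q)_+\ge F_q(\delta').
\]
For $p<q<p'$ the differences $\lambda'_q-\lambda'_{q+1}$ equal $1$, except at most one which equals $2$. Lemma \ref{lem:convex} gives $F_q(\delta')\le\sigma_q(\lambda')$ for these $q$ as well, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Let $A$ be Gorenstein with Hilbert function $h$, and take general coordinates $x,y,z$. Let $\delta'$ be the type of the chain of Lemma \ref{lem:chain}. For $d\ge\alpha$, multiplication by $x$ maps $\m^d/y\m^{d-1}$ onto $\m^{d+1}/y\m^d$, by \eqref{eq:xy}. Lemma \ref{lem:chain}(c) then gives
\[
\delta'_d=h_{d-1}-h_d+\ell(\m^d/y\m^{d-1})-\ell(\m^{d+1}/y\m^d)\ge h_{d-1}-h_d .
\]
For $d<\alpha$ we have $\delta_d=0$. Hence $\delta\le\delta'$ termwise. Also $c(\Lambda_0)$ is bounded by the Hilbert function of $G/yG$, and so by $\bar c$. Proposition \ref{prop:type} yields
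\[
F_q(\delta)\le F_q(\delta')\le\sigma_q(c(\Lambda_0))\le\sigma_q(\bar c).
\]

(b) If $G$ has the WLP, write $h=h(\Lambda,e)$ as in Theorem \ref{thm:wlp}. Then $c=c(\Lambda)$ is an O-sequence, and the sets $\Lambda_d=\{\mu: e(\mu)\ge d\}$ form a chain of type $\delta$. The inequalities follow from Proposition \ref{prop:type}.

Conversely, suppose that $c$ is an O-sequence and that the inequalities hold. Let $t$ be the last degree with $c_t>0$. Then $h$ increases up to degree $t$ and is non-increasing afterwards, and $\sum\delta_d=h_t=\sum c_j$. Proposition \ref{prop:type} gives a chain of type $\delta$ with $c(\Lambda_0)=c$. It has $\Lambda_0=\Lambda_t$, and $\#\Lambda_d=h_d$ for $d\ge t$. So $e(\mu)=\max\{d:\mu\in\Lambda_d\}$ is a labelling with $e\ge t$ and $h(\Lambda_0,e)=h$. Now apply Theorem \ref{thm:wlp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Necessity is Theorem \ref{T1}. Assume \eqref{eq:main} and put $c=(\Delta h)_+$. Then $c_i=\min(i+1,\alpha)$ for $i<t$, and $c_i=0$ for $i>t$. A graded algebra with Hilbert function $h$ is a quotient of a hypersurface ring of degree $\alpha$, so $c_t\le\alpha$. Thus $c$ is an O-sequence. Its partition is
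\[
\lambda_i=t-i+2\ \text{ for } 1\le i\le c_t,\qquad \lambda_i=t-i+1\ \text{ for } c_t<i\le\alpha .
\]

We verify the inequalities of Theorem \ref{T3}(b). For $q\ge\alpha$ we have $F_q(\delta)=0$. For $q=0$, let $\delta_d>0$. Then
\[
\sum_{e<d}\delta_e=\sigma_0(c)-h_{d-1},\qquad \binom{\delta_d+1}{2}=\binom{\delta_d}{2}+\delta_d\le h_d+\delta_d=h_{d-1}.
\]
So $F_0(\delta)\le\sigma_0(c)$. The remaining values of $q$ follow from Lemma \ref{lem:convex} with $p=0$ and $p'=\alpha$.
\end{proof}

The proof is effective: Proposition \ref{prop:type} produces the labelling, and Theorem \ref{thm:constr} produces the dual generator.

\begin{corollary}\label{cor:tails}
Let $b_0\ge b_1\ge\dots\ge b_n>b_{n+1}=0$ be integers. Then $(b_0,\dots,b_n)$ is the final segment of a Gorenstein O-sequence with $h_1=3$ if and only if
\[
\binom{b_{i-1}-b_i}{2}\le b_i\qquad\text{for } 1\le i\le n+1 .
\]
\end{corollary}

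\begin{proof}
Necessity is Theorem \ref{T1}. For sufficiency, let $\alpha\ge2$ be least with $b_0<\binom{\alpha+2}{2}$, and take
\[
h=\Bigl(1,3,\dots,\tbinom{\alpha+1}{2},b_0,\dots,b_n\Bigr).
\]
This O-sequence has the shape required in Theorem \ref{T2}, with $t=\alpha$. It falls in degree $\alpha$ only if $\alpha=2$ and $b_0\le2$, and that fall satisfies \eqref{eq:main}. For $d>\alpha$ with $\delta_d>0$, the hypothesis gives $\binom{\delta_d+1}{2}\le h_{d-1}<\binom{\alpha+2}{2}$. Hence $\delta_d\le\alpha$, and Theorem \ref{T2} applies.
\end{proof}

Taking the tail $(b+k,b,b-1,\dots,1)$, we see that for $b\ge1$ every fall $k$ with $\binom k2\le b$ occurs. So the second bound of Theorem \ref{T1} is sharp for every value of $h_d$.

Every graded Gorenstein sequence with $h_1=3$ is realized by an algebra with the WLP, by \cite{stanley} and \cite{harima}. The last example shows that this fails for local algebras. It also shows that $\bar c$ cannot be replaced by $(\Delta h)_+$ in Theorem \ref{T3}(a), and that Theorem \ref{T3}(b) does not describe all Gorenstein O-sequences for which $(\Delta h)_+$ is an O-sequence.

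\begin{example}\label{ex:nowlp}
Let $f=X^3Y^5Z^2+Y^6Z^3$. The space $R\circ f$ has a basis whose leading forms are the monomial divisors of $X^3Y^5Z^2$, together with $Z^3$ and $Y^6$. Hence $A_f$ has Hilbert function
\[
h=(1,3,6,10,11,12,12,9,6,3,1).
\]
Here $c=(\Delta h)_+=(1,2,3,4,1,1)$ is an O-sequence, and the nonzero falls are $3,3,3,2,1$. So $F_1(\delta)\ge7$, while $\sigma_1(c)=6$. By Theorem \ref{T3}(b), the associated graded ring of every Gorenstein algebra with this Hilbert function fails the WLP.
\end{example}

\end{document}
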